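\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,bm}
\newcommand{\rmd}{{\rm d}}
\newcommand{\rmi}{{\rm i}}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\Ex}{\mathbb{E}_x}
\newcommand{\tH}{t_{\rm H}}
\newcommand{\Le}{L_{\rm e}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Exact Distribution of the Quality Factor of a Chaotic Reverberation Chamber with Arbitrary Losses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain the exact probability distribution of the quality ($Q$) factor of a reciprocal mode-stirred chamber fed by one antenna, within the standard random-matrix model of a chaotic cavity. It holds for any number $L$ of loss channels, any channel strengths and any modal overlap $M$, and it retains the dependence between stored energy and dissipated power. For equivalent channels, the density is a single integral of Bessel functions. The tail of the distribution decays as $q^{-L/2}$. When no channel dominates, $Q$ approaches an explicit mixture of normal laws, uniformly in $M$, whose relative variance lies between $1/\Le$ and $2/\Le$ for an effective channel number $\Le$. The Fisher--Snedecor model, with tail $q^{-2M}$ and asymptotic relative variance $5/(6M)$, is not recovered even in the overmoded limit.
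\end{abstract}

\section{Introduction}
The quality factor of a mode-tuned or mode-stirred reverberation chamber sets the field strength that a given input power produces. At angular frequency $\omega$, it is defined for each stir state by
\begin{equation}
Q=\omega\,U/P_\rmd , \label{eq:defQ}
\end{equation}
where $U$ is the stored energy and $P_\rmd$ is the dissipated power. Stirring makes $Q$ random.

The mean and variance of $Q$ for a rectangular cavity were studied in \cite{arn03}. Arnaut and Gradoni \cite{AG} proposed a complete probability density function (PDF). They assigned $\chi^2_{6M}$ and $\chi^2_{4M}$ laws to $U$ and $P_\rmd$, where $M$ counts the simultaneously excited modes, and arrived at an F$(6M,4M)$ law. This law was fitted to measurements in \cite{arn14}; see also \cite{arn19} on the uncertainty of $Q$. It rests on three approximations. Firstly, $M$ modes share the energy equally and all others are ignored. Secondly, the losses of different modes are added without cross terms. Both of these are pointed out in \cite{AG}. Thirdly, although $U$ and $P_\rmd$ are recognized to be dependent, the scale of the conditional PDF of $P_\rmd$ is kept constant when integrating over $U$, which amounts to independence.

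The random-matrix model of a chaotic cavity \cite{VWZ} needs none of these approximations. It has been applied to inhomogeneous wall losses \cite{SLM} and to reverberation chambers \cite{gros}. Its known exact results include the distribution of resonance widths \cite{SFT}, which describes free decay, and that of the reflection coefficient \cite{SSF}, which gives $P_\rmd$ alone. Interior intensities were treated for nonreciprocal cavities in \cite{FS}. Closest to our problem is the joint law of the scattering and time-delay matrices, found for matched ports in \cite{BFB} and for mismatched ports in \cite{GST}. These matrices determine $Q$, but only through an integral whose dimension grows as the square of the number of channels. To our knowledge, the distribution of (\ref{eq:defQ}) has not been obtained in this model.

Here we carry out that integration for arbitrary losses, with the result (\ref{eq:main}). The calculation combines the law of \cite{BFB}, whose use for interior field statistics goes back to \cite{brouwer}, with a Kac--Rice formula \cite{AW}; see \cite{fyo25} for a related use of such formulas for non-Hermitian matrices. We then deduce the tail of $Q$ and its limit law for many channels.

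Fields vary as $\exp(-\rmi\omega t)$ and stirring is quasi-static. The stir average is written $\langle\cdot\rangle$. An overbar denotes complex conjugation, $^{\rm T}$ the transpose and $^\dagger$ the adjoint.

\section{Unstirred chambers: $U$ and $P_\rmd$ as quadratic forms}
Let $\bm\psi$ collect the amplitudes of the modes near $\omega$. In the resonance approximation \cite{VWZ}, \cite{gros},
\begin{gather}
\left(\omega-\m H+\tfrac{\rmi}{2}\bm\Gamma\right)\bm\psi\propto\m W_0, \label{eq:wave}\\
U=\bm\psi^\dagger\bm\psi,\qquad P_\rmd=\bm\psi^\dagger\bm\Gamma\bm\psi . \label{eq:UP}
\end{gather}
The real symmetric matrix $\m H$ describes the lossless cavity, the real vector $\m W_0$ the antenna, and $\bm\Gamma\geq0$ the losses. For wall losses, $\bm\Gamma$ is proportional to the matrix of surface overlap integrals of the tangential magnetic modal fields. Thus (\ref{eq:wave}) includes both the Lorentz weights of all modes and their nonorthogonality on the boundary.

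The source strength and antenna impedance affect only the scalar factor in (\ref{eq:wave}), which cancels from $Q$. Moreover, if $\bm\Gamma$ is a multiple of the identity, then $Q$ is constant, however strongly $U$ and $P_\rmd$ fluctuate. The dependence between them is therefore essential.

Let $\bm\Gamma$ have rank $L\geq1$, and diagonalize it as $\bm\Gamma=\sum_{\ell=1}^L\gamma_\ell\m W_\ell\m W_\ell^{\rm T}$. Each term is a loss channel, such as a wall patch, an aperture or a receiving antenna. Homogeneous absorption corresponds to many weak channels \cite{BB}. Regard the columns of $\m W=[\m W_0,\dots,\m W_L]$ as the $n=L+1$ ports of a lossless cavity, and define
\begin{gather}
\m G=\left(\omega-\m H+\tfrac{\rmi}{2}\m W\m W^{\rm T}\right)^{-1},\quad
\m S=\m 1-\rmi\m W^{\rm T}\m G\m W,\nonumber\\
\m D=-\rmi\m S^\dagger\partial_\omega\m S=\m W^{\rm T}\m G^\dagger\m G\m W .
\end{gather}
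The scattering matrix $\m S$ is symmetric and unitary, and $\m D$ is the time-delay matrix.

Incoming waves $\m a$ produce the field $\bm\psi=\m G\m W\m a$ and the outgoing waves $\m b=\m S\m a$. These satisfy $(\omega-\m H)\bm\psi=\m W(\m a+\m b)/2$ and $\m W^{\rm T}\bm\psi=\rmi(\m b-\m a)$. Hence (\ref{eq:wave}) is recovered by imposing the terminations
\begin{equation}
a_0=1,\qquad a_\ell=r_\ell b_\ell,\qquad r_\ell=\frac{\gamma_\ell-1}{\gamma_\ell+1}. \label{eq:term}
\end{equation}
With the absorption coefficients $T_\ell=1-r_\ell^2\in(0,1]$, equation (\ref{eq:UP}) becomes
\begin{equation}
U=\m a^\dagger\m D\m a,\qquad P_\rmd=\sum_{\ell=1}^LT_\ell|b_\ell|^2=1-|b_0|^2 . \label{eq:UP2}
\end{equation}

\section{Stirred chambers: dependent random $U$ and $P_\rmd$}
\subsection{Stir ensemble}
Ideal chaotic stirring is modelled by drawing $\m H$ from the Gaussian orthogonal ensemble, with its dimension tending to infinity at fixed $L$. The port vectors are orthogonal and normalized so that $\langle\m S\rangle=\m 0$. Let $\tH$ be $2\pi$ divided by the mean spacing of the angular eigenfrequencies. Brouwer, Frahm and Beenakker \cite{BFB} showed that:
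\begin{enumerate}
\item[(i)] $\m S$ belongs to the circular orthogonal ensemble COE$(n)$, i.e., the law on symmetric unitary matrices that is invariant under $\m S\to\m U^{\rm T}\m S\m U$ for all unitary $\m U$;
\item[(ii)] $\m D_{\rm s}=\m S^{1/2}\m D\m S^{-1/2}$ is real symmetric and independent of $\m S$, and $\tH\m D_{\rm s}^{-1}$ is a real Wishart matrix with $2n+1$ degrees of freedom (DoF) and unit covariance.
\end{enumerate}
All results below follow from (i), (ii), (\ref{eq:term}) and (\ref{eq:UP2}), with no further statistical assumption.

We use the normalized loss rate $Y$ and the parameters
\begin{gather}
Y=\frac{\omega\tH}{Q},\quad \theta=\sum_\ell T_\ell,\quad \theta_2=\Big(\sum_\ell T_\ell^2\Big)^{1/2},\nonumber\\
Q_\infty=\frac{\omega\tH}{\theta},\quad M=\frac{\theta}{2\pi},\quad \Le=\frac{\theta^2}{\theta_2^2}. \label{eq:param}
\end{gather}
Here $Q_\infty$ is the usual power-balance value. In a chamber of volume $V$ at frequency $f$, one has $\tH=8\pi Vf^2/{\rm c}^3$, so that $M=8\pi Vf^3/({\rm c}^3Q_\infty)$. This is the number of modes per bandwidth, denoted $M_\infty$ in \cite{AG}.

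\subsection{Probability density function of $Q$}
Put $g_\ell=2/T_\ell-1$ and $s_\ell=(g_\ell^2-1)^{1/2}$. For $x\geq1$, let $\rho=(1-x^{-2})^{1/2}$. Let $\Ex$ denote the expectation over $w_\ell=\xi_\ell+\rmi\eta_\ell$, where all $\xi_\ell$ and $\eta_\ell$ are independent centred normal variates with respective variances $v_\ell^+$ and $v_\ell^-$,
\begin{equation}
v_\ell^\pm=\frac{1}{x\,[1+x(g_\ell\pm\rho s_\ell)]}. \label{eq:v}
\end{equation}
For $-1<\lambda<1$, define
\begin{equation}
y=\sum_\ell|w_\ell|^2,\quad p=\sum_\ell\frac{|w_\ell|^2}{g_\ell-\lambda},\quad
k=\sum_\ell\frac{s_\ell w_\ell^2}{g_\ell-\lambda}, \label{eq:ypk}
\end{equation}
together with $u=1+xy/2$ and
\begin{align}
J={}&y^2\left(u-\tfrac{\lambda y}{2}\right)+(1-\lambda^2)y^2p+2\rho uy\re k\nonumber\\
&+\left(u+\tfrac{\lambda y}{2}\right)\left[(1-\lambda^2)p^2+|k|^2\right], \label{eq:J}\\
K={}&\frac{x^3(1-\lambda^2)}{16}\prod_{\ell=1}^L\frac{g_\ell-\lambda}{g_\ell+x}. \label{eq:K}
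\end{align}

Our main result, derived in Appendices \ref{app:det}--\ref{app:U}, is the following. \emph{For all $L\geq1$ and all $T_\ell\in(0,1]$, one has $J\geq0$, and every bounded measurable function $\phi$ satisfies}
\begin{equation}
\boxed{\ \langle\phi(Y)\rangle=\int_1^\infty\!\rmd x\int_{-1}^1\!\rmd\lambda\;K\;\Ex[\phi(y)J].\ } \label{eq:main}
\end{equation}
In the derivation, $|w_\ell|^2/\tH$ is the power absorbed in channel $\ell$ per unit stored energy. The variable $\rho$ is the phase rigidity $|\bm\psi^{\rm T}\bm\psi|/\bm\psi^\dagger\bm\psi$ of \cite{gros}, \cite{brouwer}.

The Gaussian average in (\ref{eq:main}) is elementary. Inserting a factor $e^{-\sigma y}$ replaces $v_\ell^\pm$ by $\tilde v_\ell^\pm=v_\ell^\pm/(1+2\sigma v_\ell^\pm)$ and multiplies the average by
\begin{equation}
\Psi=\prod_\ell\left[(1+2\sigma v_\ell^+)(1+2\sigma v_\ell^-)\right]^{-1/2}.
\end{equation}
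The averages of $p$, of $\re k$ and of the square bracket in (\ref{eq:J}) then become
\begin{align*}
m_1&=\sum_\ell\frac{\tilde v_\ell^++\tilde v_\ell^-}{g_\ell-\lambda},\qquad
m_2=\sum_\ell\frac{s_\ell(\tilde v_\ell^+-\tilde v_\ell^-)}{g_\ell-\lambda},\\
m_3&=(1-\lambda^2)m_1^2+m_2^2\\
&\quad+\sum_\ell\frac{2(g_\ell^2-\lambda^2)[(\tilde v_\ell^+)^2+(\tilde v_\ell^-)^2]+4s_\ell^2\tilde v_\ell^+\tilde v_\ell^-}{(g_\ell-\lambda)^2}.
\end{align*}
Let $F_0(y),\dots,F_3(y)$ be the inverse Laplace transforms of $\Psi$, $\Psi m_1$, $\Psi m_2$ and $\Psi m_3$ with respect to $\sigma$. Each is a finite linear combination of convolutions of gamma PDFs. Then $f_Q(q)=(\omega\tH/q^2)f_Y(\omega\tH/q)$, with
\begin{align}
f_Y(y)=\int_1^\infty\!\!\rmd x\!\int_{-1}^1\!\!\rmd\lambda\,K\Big[&y^2\left(u-\tfrac{\lambda y}{2}\right)F_0+(1-\lambda^2)y^2F_1\nonumber\\
&+2\rho uyF_2+\left(u+\tfrac{\lambda y}{2}\right)F_3\Big]. \label{eq:pdf}
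\end{align}

\subsection{Equivalent loss channels}
If all $g_\ell=g$ and $s_\ell=s$, then (\ref{eq:pdf}) reduces to the single integral (Appendix \ref{app:eq})
\begin{align}
f_Y(y)={}&\frac{y^{L+1}}{2^{L+4}(L-1)!}\int_1^\infty x^{L+3}e^{-xy(1+gx)/2}\nonumber\\
&\times\left[(y+2gu)C_1B_0-\frac{s^2C_*}{L+1}B_1\right]\rmd x . \label{eq:equal}
\end{align}
Here $C_j=\int_{-1}^1(1-\lambda^2)(g-\lambda)^{L-j}\rmd\lambda$ is elementary, and
\begin{gather*}
C_*=uy(x^2-1)C_1+\tfrac{L-1}{2}\left[(2u+gy)C_2-yC_1\right],\\
B_j=\Gamma(\nu_j+1)(2/z)^{\nu_j}I_{\nu_j}(z),\\
\nu_j=j+\tfrac{L-1}{2},\qquad z=\tfrac12x^2\rho sy,
\end{gather*}
where $I_\nu$ is the modified Bessel function.

Perfect absorbers ($g=1$) provide a check. In this case,
\begin{equation*}
f_Y(y)=\frac{L\,y^{L+1}}{4(L+2)!}\int_1^\infty x^{L+3}(2+y+xy)e^{-x(1+x)y/2}\rmd x .
\end{equation*}
Integrating first over $y$ gives total probability one and, for $L>2$,
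\begin{equation}
\langle Q\rangle=\frac{L^2}{(L+1)(L-2)}\,Q_\infty .
\end{equation}
The same mean follows directly from (i) and (ii), because now $\langle U|\m S\rangle=\tH/(L+1)$ and $\langle1/P_\rmd\rangle=L/(L-2)$.

\subsection{Tail and limit distribution of $Q$}
The following two statements are proved in Appendix \ref{app:lim}.

\emph{For any fixed $T_1,\dots,T_L$, there are constants $c_1,c_2>0$ such that, for all sufficiently large $q$,}
\begin{equation}
c_1q^{-L/2}\leq\Pr(Q>q)\leq c_2q^{-L/2}. \label{eq:tail}
\end{equation}
Hence the mean of $Q$ is finite exactly when $L>2$, and its variance exactly when $L>4$, whatever the value of $M$.

The parameter $\varepsilon=\max_\ell T_\ell/\theta_2$ is small when no channel dominates. For equivalent channels, $\varepsilon=L^{-1/2}$. \emph{As $\varepsilon\to0$, uniformly over all choices of $L$ and $T_\ell$, and hence uniformly in $M$,}
\begin{equation}
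\sup_z\left|\Pr\left[\sqrt{\Le}\left(\frac{Q}{Q_\infty}-1\right)\leq z\right]-G_M(z)\right|\to0 . \label{eq:clt}
\end{equation}
With $\Phi$ the standard normal distribution function, the limit law is
\begin{gather}
G_M(z)=\int_1^\infty\Phi\left(\frac{z}{\sqrt{2-x^{-2}}}\right)h_M(x)\,\rmd x,\\
h_M(x)=xe^{-\mu x}\left[\mu\sinh\mu+(\mu x-2)A\right], \label{eq:h}
\end{gather}
where $\mu=\pi M$ and $A=\cosh\mu-\mu^{-1}\sinh\mu$. Its variance is
\begin{equation}
\Xi(M)=2-Ae^{-\mu}-(\mu\sinh\mu-2A)E_1(\mu), \label{eq:var}
\end{equation}
with $E_1$ the exponential integral.

The relative width of the distribution of $Q$ is therefore $\sqrt{\Xi(M)/\Le}$, where $1<\Xi<2$. For $M\to0$, $\Xi$ tends to $2$, which matches the $\chi^2_L$ law for the widths of isolated resonances. For $M\to\infty$, it tends to $1$. Modal overlap thus changes the width by at most a factor $\sqrt2$.

\subsection{Comparison with the F-distribution}
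The law of \cite{AG} has the tail $q^{-2M}$, so its variance is infinite for $M\leq1$. By (\ref{eq:tail}), the exponent is instead set by the number of loss channels. For large $M$, the relative variance in \cite{AG} is $5/(6M)$. Its ratio to the value $1/\Le$ found here is
\begin{equation}
\frac{5\Le}{6M}=\frac{5\pi}{3}\,\frac{\sum_\ell T_\ell}{\sum_\ell T_\ell^2}\geq\frac{5\pi}{3}.
\end{equation}
The two laws therefore differ even asymptotically, and by a large factor for highly reflecting walls.

As an order-of-magnitude illustration, consider the chamber in \cite{AG} with wall area $S=100$~m$^2$, for which $M\simeq1$ at $1$~GHz. For $M=1$, the F-distribution gives the $95\%$ interval $[0.080,4.599]$ for $Q/\langle Q\rangle$. Counting two polarizations, the wall has $L\simeq2\pi Sf^2/{\rm c}^2\simeq7\times10^3$ channels. If these are taken as equivalent, then $\Xi(1)\simeq1.43$ gives a relative width of $1.4\%$. Unequal $T_\ell$ reduce $\Le$ and increase this figure.

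In \cite{arn14}, $U$ was estimated from the power received at one location, averaged over several frequencies. At high frequencies, the fitted $M$ approached the number of frequencies averaged. Such an estimator contains sampling fluctuations of the local field that are absent from the volume integral $U$. Those data therefore concern a different variate and do not test (\ref{eq:main}).

\section{Conclusion}
We found the distribution of $Q$ for a driven reciprocal chaotic cavity without assuming equipartition, additive modal losses or independence of $U$ and $P_\rmd$. It is given for arbitrary loss channels by (\ref{eq:main}) and (\ref{eq:pdf}), and for equivalent channels by (\ref{eq:equal}). The tail (\ref{eq:tail}) and the limit law (\ref{eq:clt}) show that the spread of $Q$ is controlled by the number of loss channels, with modal overlap entering the limiting variance only through the bounded factor (\ref{eq:var}).

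The results are exact within the ensemble (i)--(ii) and have not been compared here with simulations or measurements. They do not cover integrable cavities or imperfect stirring. Short ray paths, which may alter $\Le$ in a particular chamber, are also outside the model. Extensions to several coherent sources and to finite bandwidth remain to be worked out.

\appendices
\section{A mean square determinant}\label{app:det}
Let $\m V$ belong to COE$(m)$. Let $\m B$ and $\m C$ be $m\times m$ matrices, with $\m B$ invertible and $\m C\m B^{\rm T}$ symmetric. Then
\begin{multline}
\langle|\det(\m B-\m C\m V)|^2\rangle=(m+2)(m+3)\\
\times\int_0^1t(1-t)\det[(1-t)\m B\m B^\dagger+t\m C\m C^\dagger]\,\rmd t . \label{eq:lemma}
\end{multline}
This is the COE counterpart of a formula in \cite{FK}. We include a proof for completeness.

The matrix $\m B^{-1}\m C$ is symmetric. By Takagi's factorization and the invariance of the COE, we may take $\m B=\m 1$ and $\m C={\rm diag}(z_i)$ with $z_i\geq0$. Expand the determinant in principal minors of $\m V$. Cross terms average to zero, by invariance under diagonal phases. Comparing coefficients of products of $j$ distinct $z_i^2$, it remains to show that a $j\times j$ principal minor has mean square modulus
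\begin{equation}
(j+1)!\,(m+1-j)!/(m+1)! . \label{eq:minor}
\end{equation}

Such a minor is distributed as $\det\m X^{\rm T}\m X$, where $\m X=\m Z(\m Z^\dagger\m Z)^{-1/2}$ and $\m Z$ is an $m\times j$ standard complex Gaussian matrix. Since $\m X$ is independent of $\m Z^\dagger\m Z$, its mean square modulus equals $\langle|\det\m Z^{\rm T}\m Z|^2\rangle/\langle(\det\m Z^\dagger\m Z)^2\rangle$. The determinant in the denominator is a product of independent gamma variates of shapes $m-j+1,\dots,m$. The denominator is thus $\prod_{i=m-j+1}^mi(i+1)$. By the Cauchy--Binet formula and phase invariance of the rows, the numerator is $\binom mj\,j!\,(j+1)!$. Their ratio is (\ref{eq:minor}).

\section{PDF of the outgoing waves}\label{app:b}
Let $\m R={\rm diag}(0,r_1,\dots,r_L)$. A prime denotes the last $L$ rows, or the lower $L\times L$ block in the case of $\m R$ and $\m S$. Put
\begin{gather*}
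\nu=|\m a|^2=|\m b|^2,\qquad \kappa=\m a^{\rm T}\m b,\\
\bm{\mathcal G}=\begin{pmatrix}\nu&\bar\kappa\\ \kappa&\nu\end{pmatrix},\qquad d=\det\bm{\mathcal G}.
\end{gather*}
If $P_\rmd>0$, then $|b_0|<|a_0|$, and the Cauchy--Schwarz inequality gives $d>0$. We take $r_\ell\geq0$, so that $s_\ell=2r_\ell/T_\ell$. A negative $r_\ell$ only reverses the sign of $s_\ell$ below, which is undone by $w_\ell\to\rmi w_\ell$.

\subsection{Kac--Rice formula}
In COE$(L+1)$, the element $S_{00}$ has the planar PDF $(L/2\pi)(1-|S_{00}|^2)^{L/2-1}$, and the rest of its column is isotropic \cite{PM}. By invariance, for a \emph{fixed} $\m a$, the vector $\m b=\m S\m a$ has the PDF
\begin{equation}
f_0(\m b|\m a)=\frac{L!}{2\pi^{L+1}}\,\delta(|\m b|^2-|\m a|^2)\,d^{-L/2}. \label{eq:f0}
\end{equation}

With the terminations (\ref{eq:term}), $\m a$ is a function of $\m b'$. The true $\m b'$ is the unique zero of the affine map $\m b'\mapsto\m b'-[\m S\m a(\m b')]'$. The real Jacobian of this map is $|\det(\m 1-\m R\m S)|^2$, which is nonzero because $\|\m R\|<1$. Therefore,
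\begin{equation}
f(\m b)=f_0(\m b|\m a)\,\big\langle|\det(\m 1-\m R\m S)|^2\,\big|\,\m S\m a=\m b\big\rangle . \label{eq:KR}
\end{equation}

To justify (\ref{eq:KR}), compose an approximate delta function with the affine map. Multiply by the Jacobian and by a continuous test function with compact support in $0<P_\rmd<1$, integrate over $\m b'$, and average over $\m S$. Once the delta function in (\ref{eq:f0}) has been integrated over $|b_0|$, all factors are continuous and bounded on this support, so the limit may be taken. The values $P_\rmd=0$ and $1$ have probability zero, because $P_\rmd$ is a nonconstant real-analytic function of $\m S$.

\subsection{Conditional mean of the Jacobian}
By reciprocity, $\m S\m a=\m b$ implies $\m S\bar{\m b}=\bar{\m a}$. Both $[\m a,\bar{\m b}]$ and $[\m b,\bar{\m a}]$ have the Gram matrix $\bm{\mathcal G}$. Let the columns of $\m F$ be an orthonormal basis of the orthogonal complement of $\m a$ and $\bar{\m b}$. Then $\m S\m F=\bar{\m F}\m V$ with $\m V$ symmetric and unitary. Invariance under the unitary matrices that fix $\m a$ and $\bar{\m b}$ shows that, conditionally, $\m V$ belongs to COE$(L-1)$.

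Apply $\m 1-\m R\m S$ to the basis $[\m a,\bar{\m b},\m F]$, whose squared volume is $d$. The first vector is mapped to $(1,0,\dots,0)^{\rm T}$. The last $L$ components of the image of the second form the vector $\m e$, with $e_\ell=T_\ell\bar b_\ell$. Let $\m N$ be an $L\times(L-1)$ matrix of orthonormal columns orthogonal to $\m e$. Then
\begin{equation}
|\det(\m 1-\m R\m S)|^2=d^{-1}|\m e|^2\,|\det(\m B-\m C\m V)|^2, \label{eq:red}
\end{equation}
with $\m B=\m N^\dagger\m F'$ and $\m C=\m N^\dagger\m R'\bar{\m F}'$. This identity also holds for $\m V=\m 0$, in which case $\m S$ is a contraction and the left side is still nonzero. Hence $\m B$ is invertible.

Put $\m X=[\m a',\bar{\m b}']$ and note that $\m R'[\m b',\bar{\m a}']=\m X-[\m 0,\m e]$. Writing $\m F\m F^\dagger$ and $\bar{\m F}\m F^{\rm T}$ as complementary projectors and using $\m N^\dagger\m e=\m 0$, we find
\begin{align*}
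\m B\m B^\dagger&=\m N^\dagger(\m 1-\m X\bm{\mathcal G}^{-1}\m X^\dagger)\m N,\\
\m C\m C^\dagger&=\m N^\dagger(\m R'^2-\m X\bm{\mathcal G}^{-1}\m X^\dagger)\m N,\\
\m C\m B^{\rm T}&=\m N^\dagger\left[\m R'-\m X\bm{\mathcal G}^{-1}\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\m X^{\rm T}\right]\bar{\m N}.
\end{align*}
The last matrix is symmetric, so (\ref{eq:lemma}) applies with $m=L-1$.

Let $\m A_t={\rm diag}(1-tT_\ell)$. Since only $\m N^\dagger\m X$ matters, we may replace $\m X$ by $\m X_t=\m X-[\m 0,t\m e]=[\m R'\m b',\m A_t\bar{\m b}']$. Taking the Schur complement of $\bm{\mathcal G}$ shows that
\begin{multline*}
|\m e|^2\det[(1-t)\m B\m B^\dagger+t\m C\m C^\dagger]\\
=-\frac1d\det\begin{pmatrix}\m A_t&\m X_t&\m e\\ \m X_t^\dagger&\bm{\mathcal G}&\m 0\\ \m e^\dagger&\m 0&0\end{pmatrix}
\equiv\frac{\det\m A_t}{d}\,\mathcal J .
\end{multline*}
The left side is nonnegative, whence $\mathcal J\geq0$.

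Set $\lambda=2t-1$, so that $1-tT_\ell=T_\ell(g_\ell-\lambda)/2$. Define $y$, $p$ and $k$ by (\ref{eq:ypk}), for now with $w_\ell=\sqrt{T_\ell}\,b_\ell$. Taking the Schur complement of $\m A_t$ instead gives
\begin{equation*}
\mathcal J=-\det\begin{pmatrix}1-ty+2t(1-t)p&\bar b_0&-\bar k\\ b_0&1-(1-t)y&-y\\ -k&-y&-2p\end{pmatrix}.
\end{equation*}
Expanding this and using $|b_0|^2=1-y$ yields
\begin{align}
\mathcal J={}&y^2\left(u_0-\tfrac{\lambda y}{2}\right)+(1-\lambda^2)y^2p-2y\re(\bar k\alpha\beta)\nonumber\\
&+\left(u_0+\tfrac{\lambda y}{2}\right)\left[(1-\lambda^2)p^2+|k|^2\right], \label{eq:calJ}
\end{align}
where $\alpha=1$, $\beta=b_0$ and $u_0=(|\alpha|^2+|\beta|^2)/2$. In this form, $\mathcal J$ is multiplied by $|c|^6$ when $(\alpha,\beta,\m w)$ is multiplied by a complex number $c$.

Define $\mathcal I=\int_{-1}^1(1-\lambda^2)\prod_\ell(g_\ell-\lambda)\,\mathcal J\,\rmd\lambda$. Combining (\ref{eq:lemma}) and (\ref{eq:f0})--(\ref{eq:red}), we obtain
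\begin{equation}
f(\m b)=\frac{(L+2)!\,\prod_\ell T_\ell}{2^{L+4}\pi^{L+1}}\;\frac{\delta(1-|b_0|^2-P_\rmd)}{d^{L/2+2}}\;\mathcal I . \label{eq:fb}
\end{equation}

\section{Inclusion of the stored energy}\label{app:U}
Set $\tH=1$. Let $\m Z$ be the real $n\times2$ matrix formed by the real and imaginary parts of $\m S^{1/2}\m a$. By (\ref{eq:UP2}), $U=\tr\bm\Lambda^{-1}$ with $\bm\Lambda=(\m Z^{\rm T}\m D_{\rm s}\m Z)^{-1}$. Moreover,
\begin{equation*}
\bm\Sigma\equiv\m Z^{\rm T}\m Z=\frac12\begin{pmatrix}\nu+\re\kappa&\im\kappa\\ \im\kappa&\nu-\re\kappa\end{pmatrix},\quad\det\bm\Sigma=\frac d4 .
\end{equation*}
By (ii) and \cite[Thm.~3.2.11]{muir}, given $\m S$, the matrix $\bm\Lambda$ is Wishart with $(2n+1)-n+2=L+4$ DoF and covariance $\bm\Sigma^{-1}$. Its PDF is
\begin{equation}
f(\bm\Lambda|\m b)=\frac{d^{L/2+2}(\det\bm\Lambda)^{(L+1)/2}}{2^{L+6}\pi(L+2)!}\,e^{-\tr(\bm\Sigma\bm\Lambda)/2}. \label{eq:wish}
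\end{equation}
The powers of $d$ cancel in the product of (\ref{eq:fb}) and (\ref{eq:wish}). This is what makes the remaining integrals Gaussian.

Parametrize
\begin{equation*}
\bm\Lambda=\frac{2x^2}{U}\begin{pmatrix}1+\rho\cos\vartheta&\rho\sin\vartheta\\ \rho\sin\vartheta&1-\rho\cos\vartheta\end{pmatrix}.
\end{equation*}
Then $\det\bm\Lambda=4x^2/U^2$, $\rmd\bm\Lambda=16x^3U^{-4}\rmd U\,\rmd x\,\rmd\vartheta$, and
\begin{equation*}
\tr(\bm\Sigma\bm\Lambda)/2=x^2[\nu+\rho\re(e^{-\rmi\vartheta}\kappa)]/U .
\end{equation*}

Now normalize the waves to unit stored energy, by redefining
\begin{equation*}
\alpha=e^{-\rmi\vartheta/2}/\sqrt U,\quad\beta=\alpha b_0,\quad w_\ell=\alpha\sqrt{T_\ell}\,b_\ell .
\end{equation*}
Then $y=P_\rmd/U=Y$, and
\begin{equation*}
\frac\nu U=u_0+\frac12\sum_\ell g_\ell|w_\ell|^2,\quad
\frac{e^{-\rmi\vartheta}\kappa}{U}=\alpha\beta+\frac12\sum_\ell s_\ell w_\ell^2 .
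\end{equation*}
Let $\vartheta$ run over $[0,4\pi)$ with weight $1/2$, so that $\alpha$ covers the plane. Then $\rmd U\rmd\vartheta$ becomes $2U^2\rmd^2\alpha$, while $\rmd^2b_0=U\rmd^2\beta$ and $\rmd^2b_\ell=(U/T_\ell)\rmd^2w_\ell$. The delta function contributes $U^{-1}$ and $\mathcal I$ contributes $U^3$. All powers of $U$ cancel, and the joint PDF of $(x,\alpha,\beta,\m w)$ is
\begin{multline}
\frac{x^{L+4}\,\mathcal I}{2^{L+4}\pi^{L+2}}\,\delta(|\alpha|^2-|\beta|^2-y)\,e^{-x^2(u_0+\rho\re\alpha\beta)}\\
\times\exp\Big[-\frac{x^2}{2}\sum_\ell\left(g_\ell|w_\ell|^2+\rho s_\ell\re w_\ell^2\right)\Big]. \label{eq:joint}
\end{multline}

To integrate over $\alpha$ and $\beta$, write $x=\cosh\tau$ and substitute
\begin{equation*}
\alpha=\alpha_1\cosh\tfrac\tau2-\bar\beta_1\sinh\tfrac\tau2,\quad
\beta=\beta_1\cosh\tfrac\tau2-\bar\alpha_1\sinh\tfrac\tau2 .
\end{equation*}
This preserves volume and $|\alpha|^2-|\beta|^2$. It turns the first exponential in (\ref{eq:joint}) into $e^{-xu_1}$, with $u_1=(|\alpha_1|^2+|\beta_1|^2)/2$. The integral of this exponential against the delta function is $(\pi^2/x)e^{-xy/2}$. Under the normalized weight, $u_1$ has mean $y/2+1/x$ and $\alpha_1\beta_1$ has mean zero. Hence $u_0$ has mean $u$ and $\alpha\beta$ has mean $-\rho u$. Since (\ref{eq:calJ}) is affine in $u_0$ and $\alpha\beta$, its mean is (\ref{eq:J}), and so $J\geq0$.

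The factor $e^{-xy/2}$ and the last line of (\ref{eq:joint}) form a Gaussian weight with the variances (\ref{eq:v}). Because $v_\ell^+v_\ell^-=[x(g_\ell+x)]^{-2}$, its total mass is $\prod_\ell2\pi/[x(g_\ell+x)]$. The constants and powers of $x$ combine to $x^3/16$, which proves (\ref{eq:main}).

\section{Reduction for equivalent channels}\label{app:eq}
Let $\zeta=(|\bm\eta|^2-|\bm\xi|^2)/y$. Given $y$ and $\zeta$, the directions of $\bm\xi$ and $\bm\eta$ are independent and uniform. Thus $p=y/(g-\lambda)$, $\re k=-s\zeta p$, and $|k|^2$ has conditional mean $s^2p^2[1-(1-1/L)(1-\zeta^2)]$.

The variates $|\bm\xi|^2$ and $|\bm\eta|^2$ are independent and gamma distributed. The Gaussian PDF of $(y,\zeta)$, multiplied by $(g+x)^{-L}$, is therefore
\begin{equation*}
\frac{(x/2)^Ly^{L-1}}{(L-1)!}\,e^{-xy(1+gx)/2}\,e^{z\zeta}\,f_*(\zeta),
\end{equation*}
where $f_*$ is the PDF proportional to $(1-\zeta^2)^{L/2-1}$ on $(-1,1)$. By Poisson's integral for $I_\nu$, the integrals of $1$, $\zeta$ and $1-\zeta^2$ against $e^{z\zeta}f_*$ are $B_0$, $zB_1/(L+1)$ and $LB_1/(L+1)$.

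In $J/y^2$, the coefficient of $B_0$ simplifies to $(y+2gu)/(g-\lambda)$. The coefficient of $B_1$ is
\begin{equation*}
-\frac{s^2}{L+1}\left[\frac{uy(x^2-1)}{g-\lambda}+\frac{(L-1)(u+\lambda y/2)}{(g-\lambda)^2}\right].
\end{equation*}
Integration over $\lambda$ gives (\ref{eq:equal}).

\section{Tail and many-channel limit}\label{app:lim}
\subsection{Tail}
We have $\m b'=(\m 1-\m S'\m R')^{-1}(S_{10},\dots,S_{L0})^{\rm T}$ with $\|\m S'\m R'\|\leq\max_\ell|r_\ell|<1$. Hence $\nu$ and $P_\rmd/(1-|S_{00}|^2)$ are bounded above and below by positive constants. Also, $\Pr(1-|S_{00}|^2<t)=t^{L/2}$ for $0\leq t\leq1$.

By Appendix \ref{app:U}, we may write $U=\tr(\bm\Sigma\bm\Omega^{-1})$, where $\bm\Omega$ is a $2\times2$ Wishart matrix with $L+4$ DoF and unit covariance, independent of $\m S$. Thus $\nu/\tr\bm\Omega\leq U\leq\nu\tr\bm\Omega^{-1}$. The diagonal elements of $\bm\Omega^{-1}$ are reciprocals of $\chi^2_{L+3}$ variates, so $\tr\bm\Omega^{-1}$ has a finite moment of order $L/2$. Conditioning on $\bm\Omega$ gives both bounds in (\ref{eq:tail}).

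\subsection{Limit distribution}
It suffices to prove (\ref{eq:clt}) along sequences for which $\varepsilon\to0$ and $\theta$ has a limit in $[0,\infty]$. From $\theta_2^2\leq\theta\max_\ell T_\ell$, it follows that
\begin{equation*}
\theta_2\leq\varepsilon\theta,\qquad\max_\ell T_\ell\leq\varepsilon^2\theta .
\end{equation*}
Put $x=1+X/\theta$ and hold $X>0$ fixed. If $\theta\to\infty$, also put $\lambda=-1+X'/\theta$ with $X'>0$ fixed; otherwise hold $\lambda$ fixed. Then $\theta(x+\lambda)$ is bounded, while $T_\ell(x-1)$ and $T_\ell(1+\lambda)$ are $O(\varepsilon^2)$. Consequently, the product in (\ref{eq:K}) equals $e^{-\theta(x+\lambda)/2}[1+o(1)]$, and (\ref{eq:v}) gives
\begin{align*}
v_\ell^++v_\ell^-&=T_\ell[1+O(T_\ell/\theta)],\\
v_\ell^+-v_\ell^-&=-\rho r_\ell T_\ell[1+O(\varepsilon^2)],\\
v_\ell^+v_\ell^-&=T_\ell^2[1+O(\varepsilon^2)]/(4x^2).
\end{align*}
Under $\Ex$, the sum $y$ therefore has mean $\theta+o(\theta_2)$ and variance $(2-x^{-2})\theta_2^2[1+o(1)]$. As $\max_\ell v_\ell^\pm=O(\varepsilon\theta_2)$, Lyapunov's theorem shows that it is asymptotically normal.

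Next, we show that $J$ is asymptotically constant. Orders of magnitude of random quantities are meant in every $L^m$ norm; all these norms are equivalent for Gaussian polynomials of fixed degree. With $k_1=k+\rho y$, (\ref{eq:J}) can be rearranged as
\begin{align}
J={}&\frac{y^2}{x^2}\left[1+\frac{(x-\lambda)y}{2}\right]-\lambda\rho y^2\re k_1+(1-\lambda^2)y^2p\nonumber\\
&+\left[1+\frac{(x+\lambda)y}{2}\right]\left[|k_1|^2+(1-\lambda^2)p^2\right]. \label{eq:Jsplit}
\end{align}
Since $y/\theta\to1$, the first term is $J_0[1+o(1)]$, with
\begin{equation*}
J_0=(\theta/x)^2\,[1+\theta(x-\lambda)/2].
\end{equation*}
The first bracket in the second line is $O(1)$. Furthermore, $p=O(\theta\max_\ell T_\ell)$ and $\im k_1=O(\theta_2/x)$, and
\begin{equation*}
\re k_1=\sum_\ell\left[(c_\ell+\rho)\xi_\ell^2-(c_\ell-\rho)\eta_\ell^2\right],
\end{equation*}
where $c_\ell=r_\ell/[1-T_\ell(1+\lambda)/2]$ is bounded. There are three cases.
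\begin{enumerate}
\item If $0<\lim\theta<\infty$, then $\theta_2\to0$, and $c_\ell$ and $r_\ell$ tend to $1$ uniformly. The mean and variance of $k_1$ tend to zero, and so does $p$, while $J_0$ is of order one.
\item If $\theta\to\infty$, then $\rho=O(\theta^{-1/2})$, $1-\lambda^2=O(\theta^{-1})$, $k_1=O(\theta^{1/2})$ and $p=O(\theta)$. The remaining terms in (\ref{eq:Jsplit}) are $O(\theta^2)$, while $J_0$ is of order $\theta^3$.
\item If $\theta\to0$, then $v_\ell^+\leq T_\ell/x^2=O(T_\ell\theta^2)$ and $c_\ell-\rho=O(\varepsilon^2\theta+\theta^2)$. Hence $k_1$ and $p$ are $o(\theta^2)$. The remaining terms are $o(\theta^4)$, while $J_0$ is of order $\theta^4$.
\end{enumerate}
In each case, $\Ex|J/J_0-1|\to0$. Weighting by $J$ thus leaves the normal limit of $y$ unchanged.

By (\ref{eq:main}) with $\phi=1$, $K\,\Ex J$ is a PDF in $(x,\lambda)$. We have shown that it equals $K_\theta[1+o(1)]$, where
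\begin{equation*}
K_\theta=\frac{\theta^2}{16}\,x(1-\lambda^2)\left[1+\frac{\theta(x-\lambda)}{2}\right]e^{-\theta(x+\lambda)/2}.
\end{equation*}
Integrating $K_\theta$ over $\lambda$ gives (\ref{eq:h}), whose integral over $x$ is one. In the scaled variables, $K_\theta$ converges pointwise to a PDF. This is clear in case 1. In cases 2 and 3, the limits are $X'e^{-(X+X')/2}/8$ and $(1-\lambda^2)X(1+X/2)e^{-X/2}/16$, respectively. By Scheff\'e's lemma, both $K\,\Ex J$ and $K_\theta$ converge to this PDF in $L^1$.

It follows that the law of $(Y-\theta)/\theta_2$ and $G_M$ converge to the same continuous symmetric law. Finally,
\begin{equation*}
\sqrt{\Le}\left(\frac{Q}{Q_\infty}-1\right)=-\frac{Y-\theta}{\theta_2}\,\frac{\theta}{Y},
\end{equation*}
and $Y/\theta\to1$ in probability. This proves (\ref{eq:clt}). Averaging $2-x^{-2}$ over $h_M$ gives (\ref{eq:var}).

\end{document}
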